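\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}

\title[The sparser variance formula]
{A short proof of the sparser variance formula for primes in arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Freiberg proved the Montgomery--Hooley formula for the moduli
$[k^c]$ ($c>1$, $c\notin\mathbb N$) and $[\exp((\log k)^\gamma)]$
($1<\gamma<3/2$). We give a short proof of both results, in which Parseval's
identity compares the sparse variance directly with the variance over all moduli.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be one of the functions
\[
\text{(a)}\ \ F(t)=t^c\quad(c>1,\ c\notin\mathbb N),\qquad
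\text{(b)}\ \ F(t)=\exp\big((\log t)^\gamma\big)\quad(1<\gamma<3/2),
\]
and put $f(t)=[F(t)]$. Fix $y_0>1$ such that $F\ge2$ and $F'\ge1$ on
$[y_0,\infty)$. For large $x$, set
\[
V(q)=\sum_{\substack{\ell=1\\(\ell,q)=1}}^q
\bigg(\sum_{\substack{p\le x\\p\equiv\ell\bmod q}}\log p-\frac{x}{\phi(q)}\bigg)^2,
\qquad V_F(x,y)=\sum_{y_0<k\le y}F'(k)V(f(k)).
\]
The formula of Montgomery \cite{Mon} and Hooley \cite{Hoo}, with the error term
of Goldston and Vaughan \cite{GV}, is
\begin{equation}\label{MH}
\sum_{q\le Q}V(q)=xQ\log Q+CxQ+O\big(x^{1/2}Q^{3/2}+x^2(\log x)^{-A}\big)
\qquad(1\le Q\le x).
\end{equation}
Here $A>1$ is any fixed number and, with $\gamma_0$ denoting Euler's constant,
\begin{equation}\label{C}
C=-1-\log2\pi-\gamma_0-\sum_p\frac{\log p}{p(p-1)}.
\end{equation}
Br\"udern and Wooley \cite{BW} found an analog for polynomial moduli. Baker and
Freiberg \cite{BF} then proved the following two theorems.

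\begin{theorem}\label{T1}
In case \textup{(a)}, for $F(y)\le x$,
\begin{equation}\label{main}
V_F(x,y)=xf(y)\log f(y)+Cxf(y)+O\big(x^{1/2}f(y)^{3/2}+x^2(\log x)^{-A}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In case \textup{(b)}, fix $C_1>1/(3-2\gamma)$ and put
$Y=\exp((\log\log x)^{C_1})$. Then, for $F(y)\le x$,
\begin{equation}\label{main2}
\sum_{Y<k\le y}F'(k)V(f(k))
=xf(y)\log f(y)+Cxf(y)+O\big(x^{1/2}f(y)^{3/2}+x^2(\log x)^{-A}\big).
\end{equation}
\end{theorem}

\noindent
In \cite{BF} the last sum is written $V_F(x,y)-V_F(x,Y)$, with $y\ge Y$
understood. We return to the omitted terms $k\le Y$ in a closing remark.

The proof in \cite{BF}, the only earlier one known to us, evaluates the sparse
sum by the circle method. It quotes from Baker \cite{Bak} a minor arc estimate
for double exponential sums and two theorems of Barban--Davenport--Halberstam
type for sparse moduli. We use none of these results, and we need no major or
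minor arcs and no singular series. Instead we subtract the left side of
\eqref{MH} at the outset and apply the following inequality, whose proof uses
only Chebyshev's bound for the primes.

\begin{theorem}\label{T3}
Let $\varepsilon>0$, and let $b(q)$ be complex numbers such that
$|\sum_{q\le t}b(q)e(\alpha q)|\le\varepsilon t$ for all real $\alpha$ and all
$1\le t\le x$. Then, with an absolute implied constant,
\[
\sum_{q\le x}b(q)V(q)\ll\varepsilon x^2(\log x)^2.
\]
\end{theorem}

\noindent
Section \ref{S2} supplies the hypothesis for our weights, starting from a general
derivative test for exponential sums. Theorem \ref{T3} is proved in Section
\ref{S3}, and Theorems \ref{T1} and \ref{T2} follow in Section \ref{S5}.
Section \ref{S4} recalls the proof of \eqref{MH}. A reader who accepts that
classical formula may skip it.

\medskip\noindent
\textbf{Acknowledgements.}
The expansion \eqref{open} and the integral \eqref{pars} are standard in this
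subject \cite{GV,MP,BW,BF}. What is new here is their use on the difference of
two weights, for large and small moduli at once. Approximating a
Piatetski-Shapiro exponential sum uniformly by an unrestricted one is also a
known device; see \cite{BaF} and \cite[Proposition 2.1]{CCH}. Lemmas \ref{L2}
and \ref{L3} are variants of estimates of Karatsuba \cite{Kar} and of Br\"udern
and Perelli \cite{BP}. For $1<\gamma<8/7$, Daskalakis, Mirek and Wierdl
\cite{DMW} obtain an approximation like Lemma \ref{L4}. They regard the lowest
frequencies as out of reach of Karatsuba's test. We check below that it does
apply when the number of derivatives is chosen according to the size of the
phase, as is done for another phase in \cite{Suz}. The method of Section
\ref{S4} is Hooley's \cite{Hoo}; see also \cite[Section 5]{BW}.

\section*{Notation}

We write $\LL=\log x$ and $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from
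$u$ to $\mathbb Z$. The letters $p,p'$ denote primes. Implied constants may
depend on $F$, $y_0$, $A$ and $C_1$ unless we say otherwise. Put $\gamma=1$ in
case (a) and $c=1$ in case (b), so that $F(t)=\exp(c(\log t)^\gamma)$ in both
cases. On $[3,\infty)$ the derivative $F'$ is increasing, and
\begin{equation}\label{growth}
1\le\frac{F(t)}t\le F'(t)\ll\frac{F(t)\log t}{t},
\qquad F(4t)=F(t)\,t^{o(1)}\quad(t\to\infty).
\end{equation}
Finally,
\[
\eta(y)=\exp\big(-\kappa(\log y)^{3-2\gamma}\big),
\]
where the constant $0<\kappa\le1/16$ is sufficiently small in terms of $F$.

\section{Lemmas on exponential sums}\label{S2}

We quote one result, Karatsuba's form of Vinogradov's derivative test.

\begin{lemma}\label{L1}
Let $0<c_0<1$ and $0<c_3\le c_2<c_1<1$. Let $n\in\mathbb N$, and let
$J\subseteq\{2,\dots,n\}$ have at least $c_0n$ elements. Suppose that $N\ge1$
and that the real function $g\in C^{n+1}[N,2N]$ satisfies
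\[
\frac{|g^{(n+1)}(t)|}{(n+1)!}\le N^{-c_1(n+1)},\qquad
N^{-c_2j}\le\frac{|g^{(j)}(t)|}{j!}\le N^{-c_3j}\quad(j\in J)
\]
throughout $[N,2N]$. Then
\[
\sum_{N<k\le N_1}e(g(k))\ll N^{1-c_4/n^2}\qquad(N\le N_1\le2N),
\]
where $c_4>0$ and the implied constant depend only on $c_0,c_1,c_2,c_3$.
\end{lemma}

\begin{proof}
See \cite[Theorem 1]{Kar}, restated in \cite[Lemma 1]{Suz}.
\end{proof}

\begin{lemma}\label{L2}
For large $t$,
\[
F(t)\ll\frac{t^j|F^{(j)}(t)|}{j!}\le2^jF(2t).
\]
The upper bound holds for all $j\ge1$. The lower bound holds uniformly for
$1\le j\le2c+4$ in case \textup{(a)}, and for
$1\le j\le\gamma(\log t)^{\gamma-1}$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
The upper bound is Cauchy's estimate on the circle $|z-t|=t/2$, where
$|\log z|\le\log2t$. In case (a) the lower bound holds because $\binom cj\ne0$.

In case (b), put $\tau=\log t$ and $\lambda=\gamma\tau^{\gamma-1}$, and write
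\[
F(te^u)=F(t)e^{\lambda u}G(u),\qquad
G(u)=\exp\big((\tau+u)^\gamma-\tau^\gamma-\lambda u\big).
\]
On the complex disk $|u|\le\tau^{1/4}$ the last exponent is
$O(\tau^{\gamma-2}|u|^2)=O(1)$. Thus $G^{(m)}(0)\ll m!\,\tau^{-m/4}$ uniformly
in $m$, while $G(0)=1$. With $P(X)=X(X-1)\cdots(X-j+1)$ we have
\[
t^jF^{(j)}(t)=P\Big(\frac{d}{du}\Big)F(te^u)\Big|_{u=0}
=F(t)\sum_{m=0}^jP^{(m)}(\lambda)\frac{G^{(m)}(0)}{m!}.
\]
Since $j\le\lambda$, we have $P(\lambda)\ge j!$ and
\[
|P^{(m)}(\lambda)|\le P(\lambda)\bigg(\sum_{i=0}^{j-1}\frac1{\lambda-i}\bigg)^m
\le P(\lambda)(1+\log\lambda)^m.
\]
The sum over $m$ is therefore $P(\lambda)(1+O(\tau^{-1/4}\log\tau))\ge j!/2$.
\end{proof}

For $y\ge3$ and a bounded measurable function $g$, define
\[
\RR_y(g)=\sum_{3<k\le y}g(F(k))-\int_3^yg(F(t))\,dt.
\]

\begin{lemma}\label{L3}
Let $e_\beta(u)=e(\beta u)$. Uniformly for real $\beta$ and $y\ge3$,
\[
\RR_y(e_\beta)\ll(1+|\beta|)^{1/2}\,y\,\eta(y)^4.
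\]
\end{lemma}

\begin{proof}
As $\eta(y)^4\ge y^{-1/4}$, trivial estimates allow us to assume that $y$ is
large and $|\beta|\le y^{1/2}$, and to discard $k,t\le y^{1/2}$. By dyadic
subdivision it suffices to find $c_5=c_5(F)>0$ such that
\begin{equation}\label{dyadic}
\sum_{N<k\le N_1}e(\beta F(k))-\int_N^{N_1}e(\beta F(t))\,dt
\ll N\exp\big(-c_5(\log N)^{3-2\gamma}\big)
\end{equation}
whenever $N$ is large, $|\beta|\le N$ and $N\le N_1\le2N$.

If $|\beta|F(N)\le N^{1/2}$, Euler's summation formula and \eqref{growth} show
that the left side is $\ll1+|\beta|F(2N)\ll N^{2/3}$. Otherwise write
\[
|\beta|F(N)=N^\nu,\qquad\tfrac12<\nu\le c(\log N)^{\gamma-1}+1.
\]
Since $F'$ is increasing, the integral in \eqref{dyadic} is
$\ll(|\beta|F'(N))^{-1}\le N^{1/2}$. To bound the sum, fix $1<\rho<\sqrt2$,
with $\rho^2<\gamma$ in case (b), and take
\[
n=[10\nu],\qquad J=\mathbb Z\cap[\rho\nu+1,\ \rho^2\nu+2].
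\]
Then $|J|\ge(\rho^2-\rho)\nu$. Each $j\in J$ satisfies $2\le j\le6\nu\le n$ and,
as $N$ is large, lies in the range of the lower bound in Lemma \ref{L2}. That
lemma and \eqref{growth} give, on $[N,2N]$,
\[
\frac{|\beta F^{(j)}(t)|}{j!}\le N^{-j(1-\nu/j+o(1))}\quad(j\ge1),\qquad
\frac{|\beta F^{(j)}(t)|}{j!}\ge N^{-j(1-\nu/j+o(1))}\quad(j\in J),
\]
where $o(1)\to0$ as $N\to\infty$, uniformly in $j$, $\beta$ and $t$. Now
$\nu/(n+1)<1/10$, and $1/6\le\nu/j\le1/\rho$ for $j\in J$. Hence Lemma \ref{L1}
applies to $g=\beta F$ with
\[
c_0=\frac{\rho^2-\rho}{10},\qquad c_1=\frac89,\qquad c_2=\frac67,\qquad
c_3=\frac{\rho-1}{2\rho}.
\]
Since $n\ll(\log N)^{\gamma-1}$, this proves \eqref{dyadic}.
\end{proof}

\begin{lemma}\label{L4}
Uniformly for real $\alpha$ and $y\ge3$,
\[
D(y,\alpha):=\sum_{3<k\le y}F'(k)e(\alpha f(k))-\sum_{q\le f(y)}e(\alpha q)
\ll F(y)\eta(y).
\]
\end{lemma}

\begin{proof}
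We may take $0\le\alpha<1$. Put $\delta=\eta(y)^2/2$ and
\[
g(u)=e(\alpha[u]),\qquad
g_\delta(u)=\frac1{2\delta}\int_{-\delta}^{\delta}g(u+v)\,dv,\qquad
T(u)=\max\Big(0,1-\frac{\|u\|}\delta\Big).
\]
The $v\in[-\delta,\delta]$ with $[u+v]\ne[u]$ form a set of measure
$\delta T(u)$, so $|g-g_\delta|\le T$.

The periodic function $e(-\alpha u)g(u)=e(-\alpha\{u\})$ has $h$th Fourier
coefficient $O(1/(1+|h|))$. Replacing $g$ by $g_\delta$ multiplies this
coefficient by $(\sin\xi)/\xi$, where $\xi=2\pi\delta(h+\alpha)$. Together with
the usual Fourier series of $T$, this gives
\[
g_\delta=\sum_{h\in\mathbb Z}a_he_{h+\alpha},\qquad
T=\sum_{h\in\mathbb Z}a_h'e_h,\qquad a_h,\,a_h'\ll\frac1{\delta(1+|h|)^2}.
\]
By Lemma \ref{L3}, both $\RR_y(g_\delta)$ and $\RR_y(T)$ are $O(y\eta(y)^2)$.
Moreover
\[
\int_3^yT(F(t))\,dt=\int_{F(3)}^{F(y)}T(u)(F^{-1})'(u)\,du\le\delta y,
\]
because $T$ has integral $\delta$ over each unit interval, and $(F^{-1})'$ is
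decreasing and at most $1$. Therefore
\[
|\RR_y(g)|\le|\RR_y(g_\delta)|+\RR_y(T)+2\int_3^yT(F(t))\,dt\ll y\eta(y)^2.
\]
Both $y\eta(y)^2$ and $F'(y)$ increase with $y$, so partial summation and
\eqref{growth} yield
\[
\sum_{3<k\le y}F'(k)e(\alpha f(k))-\int_{F(3)}^{F(y)}e(\alpha[u])\,du
\ll F'(y)\,y\,\eta(y)^2\ll F(y)\eta(y).
\]
The last integral is $\sum_{q\le f(y)}e(\alpha q)+O(1)$.
\end{proof}

\section{First stage of the proof: Theorem \ref{T3}}\label{S3}

Let $U(\alpha)=\sum_{p\le x}(\log p)e(\alpha p)$ and
\begin{equation}\label{pars}
r(m)=\sum_{\substack{p,p'\le x\\p-p'=m}}\log p\,\log p'
=\int_0^1|U(\alpha)|^2e(m\alpha)\,d\alpha.
\end{equation}
Put $X=2xU(0)-x^2$. Chebyshev's bound gives $r(0)\ll x\LL$ and $X\ll x^2$.
A class modulo $q$ that is not reduced contains at most one prime, which must
divide $q$. Expanding the square in $V(q)$, we thus obtain
\begin{equation}\label{open}
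V(q)=r(0)+2\sum_{h\le x/q}r(hq)-\frac X{\phi(q)}+O\Big(\frac{x\LL^2}q\Big)
\qquad(q\le x),
\end{equation}
since the primes dividing $q$ account for $O(\LL^2+x\LL/\phi(q))$.

We sum the four terms of \eqref{open} against $b(q)$, writing
$S(t,\alpha)=\sum_{q\le t}b(q)e(\alpha q)$. The first contributes
$r(0)S(x,0)\ll\varepsilon x^2\LL$. By \eqref{pars}, the second contributes
\[
2\sum_{h\le x}\int_0^1|U(\alpha)|^2S(x/h,h\alpha)\,d\alpha
\ll r(0)\sum_{h\le x}\frac{\varepsilon x}h\ll\varepsilon x^2\LL^2.
\]
For the third, observe that for every $d\ge1$ and $t\le x$,
\[
\bigg|\sum_{q\le t,\ d\mid q}b(q)\bigg|
=\bigg|\frac1d\sum_{a=1}^dS(t,a/d)\bigg|\le\varepsilon t.
\]
Hence, by partial summation,
\[
X\sum_{q\le x}\frac{b(q)}{\phi(q)}
=X\sum_{d\le x}\frac{\mu(d)^2}{\phi(d)}\sum_{q\le x,\ d\mid q}\frac{b(q)}q
\ll\varepsilon x^2\LL^2.
\]
Finally $|b(q)|=|S(q,0)-S(q-1,0)|\le2\varepsilon q$, so the error term also
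contributes $O(\varepsilon x^2\LL^2)$. This proves Theorem \ref{T3}. \qed

\section{Second stage of the proof: the classical formula}\label{S4}

We recall the proof of \eqref{MH}, with the constant \eqref{C}. Let
$Q_1=x\LL^{-A-1}$. The Barban--Davenport--Halberstam theorem, in Gallagher's
form \cite[Chapter 29]{Dav}, gives
\[
\sum_{q\le Q_1}V(q)\ll xQ_1\LL=x^2\LL^{-A}.
\]
(Removing the prime powers from the version in \cite{Dav} costs
$O(x^{3/2}\LL)$.) We may therefore suppose that $Q>Q_1$, and sum \eqref{open}
over $Q_1<q\le Q$.

Let $Q_1\le u\le x$. The Siegel--Walfisz theorem in the variable $p$, followed
by the prime number theorem in $p'$, shows that
\begin{equation}\label{switch}
2\sum_{q>u}\sum_{h\ge1}r(hq)
=2\sum_{h\le x/u}\ \sum_{\substack{p'+hu<p\le x\\p\equiv p'\bmod h}}\log p\,\log p'
=u^2\Theta(x/u)+O(x^2\LL^{-A}).
\end{equation}
Here, with $Z(s)=\sum_{h\ge1}h^{-s}/\phi(h)$,
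\[
\Theta(H)=\sum_{h\le H}\frac{(H-h)^2}{\phi(h)}
=\frac1{2\pi i}\int_{(1)}\frac{2Z(s)H^{s+2}}{s(s+1)(s+2)}\,ds.
\]
Comparing Euler factors, we have $Z(s)=\zeta(s+1)\zeta(s+2)K(s)$, where
\[
K(s)=\prod_p\Big(1-\frac1{p^{s+2}}\Big)\Big(1+\frac{p^{-s-1}}{p-1}\Big)
=\frac1{\zeta(2s+4)}\prod_p\Big(1+\frac1{(p-1)(p^{s+2}+1)}\Big).
\]
The last product converges absolutely for $\Re s>-2$. So in $\Re s\ge-3/2$ the
only poles of $Z$ are at $0$ and $-1$, and the standard bounds for $\zeta$ and
$1/\zeta$ give $Z(s)\ll|s|^{7/4}$ there when $|\Im s|\ge1$. Move the contour to
$\Re s=-3/2$. Since
\[
\zeta(0)=-\frac12,\qquad\frac{\zeta'(0)}{\zeta(0)}=\log2\pi,\qquad K(-1)=1,
\qquad K'(-1)=\sum_p\frac{\log p}{p(p-1)},
\]
the two double poles of the integrand give, for $H\ge1$,
\begin{equation}\label{theta}
\Theta(H)=\sigma H^2\log H+\sigma'H^2+H(\log H-C-1)+O(H^{1/2}).
\end{equation}
Here $\sigma=\prod_p(1+1/(p(p-1)))$, and $\sigma'$ is another constant.

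The prime number theorem and Landau's elementary formula
$\sum_{q\le u}1/\phi(q)=\sigma\log u+\text{const}+O(u^{-1}\log u)$ give
\[
r(0)=x\LL-x+O(x\LL^{-A}),\qquad
\sum_{Q_1<q\le Q}\frac X{\phi(q)}=\sigma x^2\log\frac Q{Q_1}+O(x^2\LL^{-A}).
\]
By \eqref{open} and \eqref{switch}, the sum $\sum_{q\le Q}V(q)$ is therefore
\[
Q(x\LL-x)+Q_1^2\Theta(x/Q_1)-Q^2\Theta(x/Q)-\sigma x^2\log\frac Q{Q_1}
+O(x^2\LL^{-A}).
\]
When we insert \eqref{theta}, the terms in $\sigma$ and $\sigma'$ cancel, and
\eqref{MH} remains.

\section{Conclusion of the proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

Take $Y=\LL^{(A+2)/\kappa}$ in case (a), and $Y$ as in Theorem \ref{T2} in case
(b), where $C_1(3-2\gamma)>1$. In both cases
\[
\eta(Y)\ll\LL^{-A-2},\qquad F(Y)=x^{o(1)}.
\]
We prove \eqref{main2} in both cases. It is trivial for $y<Y$, so let $y\ge Y$
and put
\[
b(q)=\sum_{\substack{Y<k\le y\\f(k)=q}}F'(k)-\mathbf 1_{f(Y)<q\le f(y)}.
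\]
Then $S(t,\alpha)=0$ for $t<f(Y)$. For $t\ge f(Y)$, the points $z\in[Y,y]$ with
$f(z)=\min([t],f(y))$ form a nonempty interval. Choose $z$ in this interval and
not less than any integer in it. By Lemma \ref{L4},
\[
S(t,\alpha)=D(z,\alpha)-D(Y,\alpha)\ll F(z)\eta(Y)\ll t\LL^{-A-2}.
\]
Theorem \ref{T3} now gives
\[
\sum_{Y<k\le y}F'(k)V(f(k))=\sum_{f(Y)<q\le f(y)}V(q)+O(x^2\LL^{-A}).
\]
Applying \eqref{MH} with $Q=f(y)$ and $Q=f(Y)$, we obtain \eqref{main2}. This
proves Theorem \ref{T2}.

In case (a), the numbers $Y$, $F(Y)$ and $F'(Y)$ are bounded by a fixed power of
$\LL$. By the Siegel--Walfisz theorem the terms with $k\le Y$ contribute
$O(x^2\LL^{-A})$ to $V_F(x,y)$, and Theorem \ref{T1} follows. \qed

\begin{remark}
The terms $k\le Y$ were left out of Theorem \ref{T2} because of possible Siegel
zeros. According to the recent preprints \cite{OAI,Ban}, which we have not used
above, every real zero $\beta<1$ of the $L$-function of a real primitive
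character of conductor $q\ge3$ satisfies $1-\beta\gg1/\log q$. Given this,
\cite[Chapter 20]{Dav} yields $V(q)\ll qx^2\exp(-c_6\sqrt{\LL})$ for
$q\le\exp(\sqrt{\LL})$, with some $c_6>0$. Since $\log F(Y)=o(\sqrt{\LL})$, we
then have $V_F(x,Y)\ll x^2\LL^{-A}$. Thus \eqref{main} holds in case (b) too,
whenever $F(y)\le x$, with or without the subtraction of $V_F(x,Y)$.
\end{remark}

\end{document}
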